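# The Grundy number of unit interval graphs: hardness and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of computing the Grundy number, the largest number of colors that First-Fit can use on a graph. We prove that the problem is NP-complete for unit interval graphs, which answers a question of Bonnet, Foucaud, Kim and Sikora on interval graphs. The graphs in our reduction have independence number at most 4. We show that this bound is sharp by giving a polynomial algorithm for unit interval graphs of independence number at most 3. Finally, we prove NP-completeness for permutation graphs of independence number at most 4.

## §1 Introduction

Let $G$ be a finite simple graph. Given an ordering of its vertices, the First-Fit algorithm gives each vertex in turn the least positive integer not used on an earlier neighbor. The largest number of colors obtained from any ordering is the *Grundy number* $\Gamma(G)$, introduced by Christen and Selkow [5]. It lies between the clique number $\omega(G)$ and $\Delta(G)+1$, where $\Delta(G)$ is the maximum degree. The *Grundy problem* asks, for given $G$ and $k$, whether $\Gamma(G)\ge k$.

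The problem is polynomial for cographs [5] and for trees [11]. It is NP-complete for bipartite graphs [10], for their complements [15], and for chordal graphs [14].

First-Fit has been studied especially closely on interval graphs, where it models storage allocation. There the supremum of $\Gamma/\omega$ is at least $5$ [13] and, by a recent preprint [16], at most $3+2\sqrt2$. For unit interval graphs one has the sharp bound $\Gamma\le2\omega-1$ [6, 8]. These bounds give constant-factor approximations of $\Gamma$. Moreover, the Grundy problem is fixed-parameter tractable with respect to pathwidth [3], and hence with respect to $\omega$ on interval graphs. Bonnet, Foucaud, Kim and Sikora [4] asked for the complexity of computing $\Gamma$ exactly on interval graphs, and the question is recalled in [16, §7].

In this paper we answer that question, already for intervals of equal length. Section 2 describes unit interval graphs as sequences of cliques. Section 3 contains two tools. The first forces prescribed sets of vertices to carry the same colors (Lemma 3.1). The second expresses 3-Partition as a question about the relative order of colors (Proposition 3.3).

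In Section 4 we combine these tools and show that the Grundy problem is NP-complete for unit interval graphs (Theorem 4.3). By [3], such a reduction must use large cliques. It does not need large independent sets: our graphs are unions of four cliques.

Section 5 shows that four cannot be replaced by three. For a unit interval graph of independence number at most 3, the color classes can be brought into a normal form, and this leads to a polynomial algorithm (Theorem 5.2). We thus obtain the complexity for every bound on the independence number (Corollary 5.3).

In Section 6 the same tools give NP-completeness for permutation graphs (Theorem 6.1). We have not found this case treated in the literature.

A few conventions are in force throughout. We write $\alpha(G)$ for the independence number and $N[v]$ for the closed neighborhood of $v$. A *twin set* is a nonempty set $K$ of vertices that all have the same closed neighborhood, which we denote by $N[K]$. Two disjoint sets are *joined* if all edges between them are present. For indexed sets $A_1,A_2,\dots$ we write $A$ for their union, and $A_{\ge i}$ for the union of the $A_j$ with $j\ge i$. The symbols $A_{>i}$, $A_{<i}$ and $A_{\le i}$ are read in the same way.

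## §2 Graph-theoretic preliminaries

Let $\varphi$ assign colors from $\{1,\dots,k\}$ to some of the vertices of $G$. A vertex *sees* a color if one of its neighbors has that color. We call $\varphi$ a *$k$-witness* if the color $k$ is used, adjacent colored vertices have different colors, and every colored vertex sees all colors smaller than its own.

It is standard (see [4, §2]) that $\Gamma(G)\ge k$ if and only if $G$ has a $k$-witness. Indeed, First-Fit reproduces a witness if the colored vertices are presented first, in increasing order of color. Conversely, erasing the colors above $k$ from a First-Fit coloring with at least $k$ colors leaves a $k$-witness. In particular, the Grundy problem is in NP. We shall often use the definition in the following form:

$$\text{if a colored vertex $v$ does not see a color $c\neq\varphi(v)$, then $\varphi(v)<c$.}\tag{2.1}$$

A set of $k$ vertices is *rainbow* if it carries each of the colors $1,\dots,k$. If $\varphi(v)=k$, then $|N[v]|\ge k$, and in the case of equality $N[v]$ is rainbow.

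A *unit interval graph* is a graph whose vertices can be placed on the real line so that two of them are adjacent exactly when their distance is at most $1$. Such a placement can be found in polynomial time [7].

Let $V$ be a finite set, partitioned into possibly empty *columns* $C_1,\dots,C_h$, and let $\prec$ be a linear order on $V$. The associated *column graph* is defined by three rules. Each column is a clique. There are no edges between nonconsecutive columns. Finally,

$$u\in C_t\text{ is adjacent to }v\in C_{t+1}\iff v\prec u.\tag{2.2}$$

Descriptions of this kind are well known; compare the bubble model of [12]. The greedy partition used in (b) below is the one traced by the zig-zag line of [2, §3] on the Ferrers diagram of nonadjacent pairs.

**Lemma 2.1.** **(a)** *Every column graph is a unit interval graph.*

**(b)** *Every unit interval graph with $\alpha\le3$ is a column graph with three columns. The columns and the order can be found in polynomial time.*

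*Proof.* (a) If the $p$-th vertex in the order $\prec$ lies in $C_t$, place it at $t+p/(|V|+1)$. This realizes the three rules.

(b) Take a placement, and repeatedly remove all remaining points within distance $1$ of the leftmost remaining point. The removed sets are cliques, and their leftmost points are pairwise nonadjacent. So there are at most three such sets, say $C_1,C_2,C_3$.

If $x$ is the leftmost point of $C_2$, then $C_1$ lies to the left of $x$ and $C_3$ lies to the right of $x+1$. Hence there are no edges between $C_1$ and $C_3$.

Order $C_2$ from left to right. The neighbors in $C_2$ of a vertex of $C_1$ form an initial segment, and those of a vertex of $C_3$ form a final segment. Insert each vertex of $C_1\cup C_3$ into the order at the place that separates its neighbors in $C_2$ from its nonneighbors in $C_2$. Then (2.2) holds. ∎

## §3 Forcing colors

The only information given by $\Gamma(G)\ge k$ is that some vertex receives the color $k$. To control the colors of other vertices, we use large twin sets.

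**Lemma 3.1.** *Let $\varphi$ be a $k$-witness, let $R$ be a rainbow set, and let $K\subseteq R$ be a twin set. Suppose that $v\in R\setminus N[K]$ has fewer than $|K|$ neighbors outside $R$. Then $\varphi(v)<\max\varphi(K)$, and the color $\varphi(v)$ occurs on $N[K]\setminus R$.*

*Proof.* Inside $R$, the $|K|$ colors of $K$ occur only on $K$, where $v$ has no neighbor. Outside $R$, the vertex $v$ has too few neighbors to see all of them. So there is $w\in K$ whose color $v$ does not see. Since $R$ is rainbow, $\varphi(w)\ne\varphi(v)$, and (2.1) gives $\varphi(v)<\varphi(w)$.

Consequently $w$ sees $\varphi(v)$. The only vertex of $R$ with this color is $v$, which is not adjacent to $w$. So the color occurs on $N[K]\setminus R$. ∎

**Corollary 3.2.** *Let $Z$ and $S$ be joined twin sets, both of size $M$, with $|N[Z]|=|N[S]|=k$. Suppose that*

1. *$|N[v]|<k$ for every $v\notin Z\cup S$;*
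2. *every vertex of $N[Z]\setminus N[S]$ has fewer than $M$ neighbors outside $N[Z]$, and the same holds with $Z$ and $S$ exchanged.*

*Then, in every $k$-witness, both $N[Z]$ and $N[S]$ are rainbow. In particular, $N[Z]\setminus N[S]$ and $N[S]\setminus N[Z]$ carry the same colors.*

*Proof.* By (1), the color $k$ occurs on $Z\cup S$, and by symmetry we may assume that it occurs on $Z$. Then $N[Z]$ is rainbow. By Lemma 3.1 with $R=N[Z]$ and $K=S$, all colors of $N[Z]\setminus N[S]$ occur on $N[S]$. Thus $N[S]$ carries all $k$ colors. Having $k$ vertices, it is rainbow. ∎

We turn to the problem from which we reduce. An *instance* consists of positive integers $s_1,\dots,s_r,m,T$, written in unary, with

$$s_1+\dots+s_r=mT=:n.$$

A *packing* is a partition of $\{1,\dots,r\}$ into sets $J_1,\dots,J_m$ such that $\sum_{i\in J_j}s_i=T$ for every $j$. Deciding whether a packing exists is NP-complete, since this contains the strongly NP-complete problem 3-Partition [9, Problem SP15].

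Suppose that a packing is given. For $1\le j\le m$, put

$$P^j=\{(2j-2)T+1,\dots,(2j-1)T\},\qquad Q^j=\{(2j-1)T+1,\dots,2jT\}.$$

Partition $P^j$ into sets $P_i$, and $Q^j$ into sets $Q_i$, indexed by $i\in J_j$ and of size $s_i$. Then $P$ and $Q$ partition $\{1,\dots,2n\}$, and every element of $P_i$ is smaller than every element of $Q_i$. An element of $Q^j$ exceeds exactly those elements of $P$ that lie in $P^1\cup\dots\cup P^j$. We call these sets the *standard color sets* of the packing. Conversely, properties of this kind suffice to recover a packing.

**Proposition 3.3.** *Let $P_1,\dots,P_r,Q_1,\dots,Q_r$ be pairwise disjoint sets of integers with $|P_i|=|Q_i|=s_i$. Suppose that*

**(a)** *$\max P_i<\min Q_i$ for every $i$;*

**(b)** *for $1\le j\le m$, there are $jT$ elements of $Q$, each of which exceeds at most $jT$ elements of $P$.*

*Then the instance has a packing.*

*Proof.* Let $q_j$ be the $(jT)$-th smallest element of $Q$. By (b), it exceeds at most $jT$ elements of $P$. Put $I_j=\{i:\min Q_i\le q_j\}$.

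The sets $Q_i$ with $i\in I_j$ cover the $jT$ smallest elements of $Q$, so $\sum_{i\in I_j}s_i\ge jT$. By (a), the sets $P_i$ with $i\in I_j$ lie entirely below $q_j$, so $\sum_{i\in I_j}s_i\le jT$. Hence the successive differences of

$$\emptyset\subseteq I_1\subseteq\dots\subseteq I_m=\{1,\dots,r\}$$

form a packing. ∎

## §4 Hardness for unit interval graphs

In this section we attach to an instance a column graph $G$ whose witnesses enforce conditions (a) and (b) of Proposition 3.3. Put

$$M=6n+1,\qquad k=(r+2)M+2n.$$

The vertices form the following groups, where $1\le i\le r$ and $1\le j\le m$.

| Column | Groups and their sizes |
|---|---|
| $C_1$ | $L$ of size $n$ |
| $C_2$ | $A_i$ of size $s_i$ |
| $C_3$ | $E_i$ of size $s_i$; $W_i$ and $Z$ of size $M$ |
| $C_4$ | $O_i$ of size $s_i$; $S$ of size $M$ |
| $C_5$ | $X_j$ of size $T$; $U$ of size $rM$ |
| $C_6$ | $Y_j$ of size $T$ |

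The order $\prec$ lists the groups one after another, as follows:

$$Y_m,X_m,\dots,Y_1,X_1,\quad W_1,A_1,E_1,O_1,\dots,W_r,A_r,E_r,O_r,\quad U,S,Z,L.\tag{4.1}$$

The order inside a group is immaterial, and every group is a twin set. By (2.2), the edges between different columns are exactly the following:

- $L$ is joined to $A$;
- $W_i$ is joined to $A_{\ge i}$ and to $O_{<i}$;
- $E_i$ is joined to $A_{>i}$ and to $O_{<i}$;
- $Z$ and $X$ are each joined to $O\cup S$;
- $U$ is joined to $S\cup Y$;
- $Y_j$ is joined to $X_{\le j}$.

The groups $E_i$ and $O_i$ will carry the sets $P_i$ and $Q_i$. The groups $W_i$ will force $A_i$ to repeat the colors of $O_i$, so that $E_i$ cannot see these colors; this gives (a). The groups $S$ and $U$ will force $X$ and $Y$ to repeat the colors of $E$ and $O$, and the nested neighborhoods between $X$ and $Y$ then give (b). Nested neighborhoods are also used, to propagate colors, in the reductions of [1].

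The graph $G$ has $O(rn)$ vertices and is the union of the four cliques

$$L\cup A,\qquad C_3,\qquad C_4\cup X,\qquad U\cup Y.\tag{4.2}$$

The two sets

$$N[Z]=Z\cup S\cup O\cup E\cup W,\qquad N[S]=Z\cup S\cup O\cup X\cup U\tag{4.3}$$

both have $k$ elements.

Every vertex outside $Z\cup S$ has a smaller closed neighborhood. To see this, note that $L,A,E,O,X,Y$ together contain $6n$ vertices. The other vertices of $N[v]$ lie

- in $W\cup Z$ if $v\in C_1\cup C_2\cup W\cup E$;
- in $W_{>1}\cup Z\cup S$ if $v\in O$;
- in $U\cup S$ if $v\in C_5\cup C_6$.

In all cases

$$|N[v]|\le(r+1)M+6n<k.\tag{4.4}$$

In particular, $k=\Delta(G)+1$.

**Proposition 4.1.** *If the instance has a packing, then $G$ has a $k$-witness.*

*Proof.* Take the standard color sets, and color each group bijectively according to

$$L\mapsto P,\qquad E_i\mapsto P_i,\qquad X_j\mapsto P^j,\qquad A_i\mapsto Q_i,\qquad O_i\mapsto Q_i,\qquad Y_j\mapsto Q^j.\tag{4.5}$$

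Color each of $W$ and $U$ bijectively with the next $rM$ colors. Give the following $M$ colors to $S$, and the last $M$ colors to $Z$. Two vertices of the same color lie in distinct, nonconsecutive columns, so the coloring is proper. We check that every vertex sees all smaller colors.

The cliques $L\cup A$ and $O\cup X$ each carry the colors $1,\dots,2n$, which settles their vertices.

A vertex of $E_i$ sees the other colors of $P$ on $E$. It sees $Q\setminus Q_i$ on $A_{>i}\cup O_{<i}$. The colors in $Q_i$ are larger than its own.

A vertex of $Y_j$ sees the other colors of $Q$ on $Y$. It sees the smaller colors of $P$ on $X_{\le j}$.

A vertex of $W_i$ sees $P$ on $E$, sees $Q$ on $A_{\ge i}\cup O_{<i}$, and sees the other colors of $W$ on $W$. A vertex of $U$ sees $P$ on $X$, sees $Q$ on $Y$, and sees the other colors of $U$ on $U$.

Finally, both sets in (4.3) carry all $k$ colors, which settles $S$ and $Z$. ∎

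**Example.** Let $(s_1,s_2,s_3)=(1,1,2)$ and $m=T=2$, with the packing $J_1=\{1,2\}$, $J_2=\{3\}$. Then $E_1,E_2,E_3$ may be colored with $\{1\},\{2\},\{5,6\}$, and $O_1,O_2,O_3$ with $\{3\},\{4\},\{7,8\}$. The vertices of $Y_1$ have the colors $3$ and $4$. They have only two neighbors in $X$, which is just enough to see the colors $1$ and $2$.

**Proposition 4.2.** *If $G$ has a $k$-witness, then the instance has a packing.*

*Proof.* Let $\varphi$ be a $k$-witness. The neighbors of $E\cup W$ outside $N[Z]$ lie in $A$, and the neighbors of $X\cup U$ outside $N[S]$ lie in $Y$. Together with (4.3) and (4.4), this verifies the hypotheses of Corollary 3.2. Thus $N[Z]$ and $N[S]$ are rainbow, and

$$\varphi(E\cup W)=\varphi(X\cup U).\tag{4.6}$$

Put $P_i=\varphi(E_i)$ and $Q_i=\varphi(O_i)$. These sets are pairwise disjoint and have the sizes required in Proposition 3.3.

*Step 1: the colors of $A$.* Apply Lemma 3.1 with $R=N[Z]$, $K=W_i$ and $v\in O_{\ge i}$. This is allowed, since $v$ is not adjacent to $W_i$ and its neighbors outside $R$ are the $n$ vertices of $X$. As $N[W_i]\setminus R=A_{\ge i}$, all colors of $O_{\ge i}$ occur on $A_{\ge i}$. These two vertex sets have the same size, so

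$$\varphi(A_{\ge i})=Q_{\ge i}\qquad(1\le i\le r).\tag{4.7}$$

The case $i=1$ of the lemma also gives

$$\max Q<\max\varphi(W_1).\tag{4.8}$$

*Step 2: condition (a).* Let $e\in E_i$ and $o\in O_i$. These vertices are nonadjacent, and $o$ is the only vertex of $N[Z]$ with the color $\varphi(o)$. The neighbors of $e$ outside $N[Z]$ form the set $A_{>i}$, which does not carry this color by (4.7). So $e$ does not see $\varphi(o)$, and (2.1) gives $\varphi(e)<\varphi(o)$.

*Step 3: the colors of $X$ and $U$.* With $e$ and $o$ as in Step 2, the vertex $o$ must see $\varphi(e)$. It cannot do so inside the rainbow set $N[Z]$, so this color occurs on $X$. Since $|X|=|P|$, we obtain $\varphi(X)=P$. Then (4.6) gives $\varphi(U)=\varphi(W)$.

*Step 4: the colors of $Y$.* By Step 3 and (4.8), some $u\in U$ has a color larger than all elements of $Q$. So $u$ sees every color in $Q$. Now $N[u]=U\cup X\cup S\cup Y$. The first three of these sets carry no color of $Q$, because they lie in the rainbow set $N[S]$ and are disjoint from $O\subseteq N[S]$. Hence all $n$ colors of $Q$ occur on the $n$ vertices of $Y$.

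*Step 5: condition (b).* The neighbors of a vertex $y\in Y_{\le j}$ lie in $Y\cup U\cup X_{\le j}$. By Steps 3 and 4, no color of $P$ occurs on $Y\cup U$. So $y$ sees at most $jT$ colors of $P$, and therefore $\varphi(y)$ exceeds at most $jT$ elements of $P$. The set $Y_{\le j}$ carries $jT$ distinct colors of $Q$, which proves (b).

Proposition 3.3 now provides a packing. ∎

**Theorem 4.3.** *The Grundy problem is NP-complete for unit interval graphs with $\alpha\le4$. It remains so for $k=\Delta(G)+1$.*

*Proof.* The graph $G$ is constructed in polynomial time. It is a unit interval graph by Lemma 2.1(a), and $\alpha(G)\le4$ by (4.2). By Propositions 4.1 and 4.2, we have $\Gamma(G)\ge k$ if and only if the instance has a packing. ∎

Passing to larger classes, we obtain the answer to the question of [4].

**Corollary 4.4.** *The Grundy problem is NP-complete for interval graphs, for claw-free chordal graphs, and for unit disk graphs.*

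## §5 An algorithm for independence number at most three

Here we show that the bound on $\alpha$ in Theorem 4.3 is best possible, unless P = NP. Let $G$ be a unit interval graph with $\alpha(G)\le3$, presented as in Lemma 2.1(b). The letters $a,b,c$ will denote vertices of $C_1,C_2,C_3$, respectively.

By (2.2), the vertices $a$ and $b$ are nonadjacent exactly when $a\prec b$. Likewise, $b$ and $c$ are nonadjacent exactly when $b\prec c$. The vertices $a$ and $c$ are never adjacent. A nonempty independent set has one of the seven *types*

$$a,\quad b,\quad c,\quad ab,\quad bc,\quad ac,\quad abc,$$

according to the columns that it meets. Exchanging $C_1$ with $C_3$ and reversing $\prec$ gives a second presentation of $G$, which we call the *mirror image*.

The difficulty in the definition of a witness is that the color classes have to be ordered. With three columns, it turns out that they can be ordered by type. Call a family $\mathcal F$ of pairwise disjoint nonempty independent sets *admissible* if it satisfies the following conditions.

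1. No member has type $c$ or $bc$.
2. If $\{a\}$ and $\{b\}$ are members, then $b\prec a$.
3. If $\{a,c\}$ is a member and $b$ belongs to a member of type $b$ or $ab$, then $a\prec b\prec c$ does not hold.

**Proposition 5.1.** *The number $\Gamma(G)$ is the largest size of a family that is admissible for the given presentation or for its mirror image.*

*Proof.* Let $\mathcal F$ be admissible. List first its members of type $abc$, then those of type $ac$, then those of type $ab$, and finally the singletons. Give the color $t$ to the $t$-th member. We must show that each member contains a neighbor of every vertex in a later member.

For type $abc$ this is clear, since such a member meets all three cliques.

A member $\{a,c\}$ contains a neighbor of every other vertex of $C_1\cup C_3$. A vertex $b$ in a later member satisfies $b\prec a$ or $c\prec b$, by (3). So it is adjacent to $a$ or to $c$.

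A member of type $ab$ meets both $C_1$ and $C_2$, and all later members lie in $C_1\cup C_2$.

The singletons are pairwise adjacent by (1) and (2). We have therefore constructed an $|\mathcal F|$-witness.

Conversely, consider the $k$ color classes of a $k$-witness. Two singleton classes must be adjacent, so the types $a$ and $c$ do not both occur. Passing to the mirror image if necessary, we assume that type $c$ does not occur. Replace every class $\{b,c\}$ by $\{b\}$. The resulting family has $k$ members and satisfies (1).

For (2), let $\{a\}$ be a class, and let $b$ belong to a class $D$ of type $b$ or $bc$. Any two color classes have an edge between them. Since $a$ has no neighbor in $C_3$, it is adjacent to $b$. Thus $b\prec a$.

For (3), let $\{a,c\}$ be a class, let $b$ belong to a class $D$, and suppose that $a\prec b\prec c$. Then $b$ is adjacent to neither $a$ nor $c$. By (2.1), the color of $D$ is smaller than that of $\{a,c\}$, so both $a$ and $c$ have a neighbor in $D$. The neighbor of $a$ is not $b$ and does not lie in $C_3$, so it lies in $C_1$. Similarly, the neighbor of $c$ lies in $C_3$. Hence $D$ has type $abc$, and (3) follows. ∎

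**Example.** The path $v_1v_2v_3v_4$ has the presentation $C_1=\{v_1,v_2\}$, $C_2=\{v_3,v_4\}$, $C_3=\emptyset$, with $v_1\prec v_3\prec v_2\prec v_4$. The family $\{v_1,v_4\},\{v_2\},\{v_3\}$ is admissible, and it yields the familiar First-Fit coloring with three colors.

**Theorem 5.2.** *The Grundy number of a unit interval graph with $\alpha\le3$ can be computed in polynomial time. If the graph has $\nu$ vertices and is given with three columns, then $O(\nu^6)$ operations suffice.*

*Proof.* By Proposition 5.1, it is enough to find the largest size of an admissible family for each of the two presentations. We build a family by scanning the vertices in the order $\prec$. Five counters record the numbers of unfinished members:

- $x_1$ counts members of type $ab$ that await $b$;
- $x_2$ counts members of type $ac$ that await $c$;
- $x_3$ counts members of type $ac$ that await $a$;
- $x_4$ counts members of type $abc$ that await $b$ and $c$;
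- $x_5$ counts members of type $abc$ that await only $c$.

A bit $\varepsilon$ records whether a member of type $a$ has been chosen. Initially all six variables are $0$, and counters may never become negative. The current vertex is either skipped or used in one of the following moves.

| Column | Move | Condition | Gain |
|---|---|---|---|
| $C_1$ | make a singleton and set $\varepsilon=1$ | none | 1 |
| $C_1$ | increase one of $x_1,x_2,x_4$ by 1 | none | 0 |
| $C_1$ | decrease $x_3$ by 1 | none | 1 |
| $C_2$ | make a singleton | $x_2=0$ and $\varepsilon=0$ | 1 |
| $C_2$ | decrease $x_1$ by 1 | $x_2=0$ | 1 |
| $C_2$ | decrease $x_4$ by 1 and increase $x_5$ by 1 | none | 0 |
| $C_3$ | increase $x_3$ by 1 | none | 0 |
| $C_3$ | decrease one of $x_2,x_5$ by 1 | none | 1 |

A scan is *complete* if all counters vanish at the end. Every admissible family $\mathcal F$ gives a complete scan of total gain $|\mathcal F|$.

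Conversely, given a complete scan, add the current vertex to any unfinished member of the indicated kind whenever a counter decreases. The order of the scan makes all members independent, and the available moves ensure (1). The condition $\varepsilon=0$ ensures (2), and the condition $x_2=0$ ensures (3). The resulting family is therefore admissible, and its size is the total gain.

At each of the $\nu$ steps there are at most $2(\nu+1)^5$ states, each with a bounded number of moves. Dynamic programming finds the largest gain of a complete scan in $O(\nu^6)$ operations. ∎

Together with Theorem 4.3, this gives the following dichotomy.

**Corollary 5.3.** *Fix a positive integer $d$. The Grundy problem for unit interval graphs with $\alpha\le d$ is polynomial if $d\le3$, and NP-complete if $d\ge4$.*

## §6 A variant for permutation graphs

A *permutation graph* is given by two lists of the same vertices, two vertices being adjacent exactly when they appear in opposite orders. In this class we can place edges between $A$ and $O$, and these make the groups $W_i$ and $U$ unnecessary.

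**Theorem 6.1.** *The Grundy problem is NP-complete for permutation graphs with $\alpha\le4$. It remains so for $k=\Delta(G)+1$.*

*Proof.* Given an instance, take the groups $L,A_i,E_i,O_i,X_j,Y_j,Z,S$ with the sizes of Section 4, and now put $k=2M+2n$. Let $H$ be the permutation graph of the two lists

$$L,\quad A_1,E_1,O_1,\dots,A_r,E_r,O_r,\quad S,\ Z,\quad Y_m,X_m,\dots,Y_1,X_1$$

and

$$A_r,\dots,A_1,\quad L,\ Z,\quad E_r,\dots,E_1,\quad X_1,\dots,X_m,\quad O_r,\dots,O_1,\quad Y_1,\dots,Y_m,\quad S.$$

Inside each group, the vertices appear in opposite orders in the two lists. Each of $L,A,E,O,X,Y,Z,S$ is then a clique, and the remaining edges are exactly the following:

- $L$ is joined to $A$;
- $E_i$ is joined to $A_{>i}$ and to $O_{<i}$;
- $O_i$ is joined to $A_{>i}$ and to $X$;
- $Z$ is joined to $E\cup O\cup S$;
- $S$ is joined to $X\cup Y$;
- $Y_j$ is joined to $X_{\le j}$.

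The cliques $L\cup A$, $E\cup Z$, $O\cup X$ and $S\cup Y$ cover $H$, so $\alpha(H)\le4$. The sets

$$N[Z]=Z\cup S\cup E\cup O,\qquad N[S]=Z\cup S\cup X\cup Y$$

both have $k$ elements. A vertex outside $Z\cup S$ is adjacent to at most one of the groups $Z$ and $S$, so its closed neighborhood has at most $M+6n<k$ elements. Thus $k=\Delta(H)+1$.

Suppose first that a packing exists. Color by (4.5), give the next $M$ colors to $S$, and give the last $M$ colors to $Z$. There are no edges between any two of $L,E,X$, none between $Y$ and $A\cup O$, and none between $A_i$ and $O_i$. So the coloring is proper. The vertices outside $Z\cup S$ see all smaller colors for the reasons given in the proof of Proposition 4.1, and both $N[Z]$ and $N[S]$ carry all colors. Hence $\Gamma(H)\ge k$.

Conversely, let $\varphi$ be a $k$-witness. Only $6n<M$ vertices lie outside $Z\cup S$, so Corollary 3.2 applies. Thus $N[Z]$ and $N[S]$ are rainbow, and $\varphi(E\cup O)=\varphi(X\cup Y)$. Put $P_i=\varphi(E_i)$ and $Q_i=\varphi(O_i)$.

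Let $e\in E_i$ and $o\in O_i$; these vertices are nonadjacent. The neighbors of $e$ outside $N[Z]$ lie in $A_{>i}$, and all of them are adjacent to $o$. So $e$ does not see $\varphi(o)$, and $\varphi(e)<\varphi(o)$ by (2.1). This is condition (a) of Proposition 3.3.

It follows that $o$ sees $\varphi(e)$. It cannot do so inside $N[Z]$, which is rainbow, nor on $A_{>i}$, which is joined to $e$. So this color occurs on $X$. Hence $\varphi(X)=P$, and therefore $\varphi(Y)=Q$.

The neighbors of a vertex of $Y_{\le j}$ lie in $Y\cup S\cup X_{\le j}$, and no color of $P$ occurs on $Y\cup S$. Such a vertex therefore sees at most $jT$ colors of $P$. Since $Y_{\le j}$ carries $jT$ distinct colors of $Q$, condition (b) holds. By Proposition 3.3, the instance has a packing. ∎

The proof of Theorem 5.2 relies on the three-column presentation, which general interval graphs and permutation graphs need not have. This leaves the following question.

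**Problem.** *Determine the complexity of the Grundy problem for interval graphs, and for permutation graphs, of independence number $3$.*
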